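# On the growth of the valuedness of rational relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the number of values of a finite transducer can grow with the length $n$ of the input. It is either exponential or, up to powers of $\log n$, equal to $n^\alpha$, where $\alpha$ is a rational number that can be computed from the transducer. Unlike the degree of ambiguity of an automaton, $\alpha$ need not be an integer: every denominator occurs. The finite-valued transducers are those with $\alpha=0$, and no exponent lies strictly between $0$ and $1/2$. The same results hold for the length-degree. The proof decomposes the computations into finitely many schemes and solves a piecewise linear max–min problem for each of them.

## 1. Introduction

The *valuedness* of a transducer $\mathcal T$ is the function

$$v_{\mathcal T}(n)=\max_{|w|\le n}\ \mathrm{card}\{\text{outputs of }\mathcal T\text{ on the input }w\}.$$

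The case where it is bounded is well understood. A given bound can be tested (Gurari and Ibarra [8]), and so can the existence of a bound (Weber [12]). A $k$-valued transducer is a sum of $k$ unambiguous ones (Weber [14]), and Sakarovitch and de Souza [10] obtain such a sum of single exponential size. Much of this theory has been carried over to streaming transducers [6].

For the *ambiguity*, which counts computations instead of outputs, the unbounded case is understood as well. The growth is exponential or of order $n^k$ for a computable integer $k$ (Weber and Seidl [15]; see [7] for trees and for a survey). To our knowledge, no counterpart was known for the valuedness. We prove one for every rational relation in which each word has a finite image.

**Theorem 1.1.** *Let $\mathcal T$ be a transducer realising a nonempty finite image relation. Either $v_{\mathcal T}(n)=2^{\Theta(n)}$, or there are a rational number $\alpha\ge0$ and a constant $C$ such that, for all large $n$,*

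$$n^{\alpha}(\log n)^{-C}\le v_{\mathcal T}(n)\le n^{\alpha}(\log n)^{C}.$$

*One can decide which case holds, and compute $\alpha$ in the second.*

We call $\alpha$ the *exponent* of $\mathcal T$. Three examples show why fractions and logarithms appear.

* The transducer that copies one factor $\#u\#$ of its input, with $u\in\{a,b\}^*$, has valuedness $\Theta(n/\log n)$.
* The transducer $\mathcal T_k$ that copies one factor $\#a^{i_1}\#\cdots\#a^{i_k}\#$ has valuedness $\Theta(n^{k/(k+1)})$. Indeed, $O(\ell^k)$ outputs are shorter than $\ell$ and $O(n/\ell)$ are not. An input listing all tuples with entries at most $\ell$ attains the bound.
* The transducer that selects two blocks $a^i$, $a^j$ of a word of $(a^*\#)^*$ and writes $a^{i+j}$ has valuedness $\Theta(n^{3/4})$. Blocks of lengths $1,2,\dots,m^2$ and $m^2,2m^2,\dots,m^3$ give $m^3$ sums from $O(m^4)$ letters. Conversely, an input has $O(\sqrt n)$ different block lengths, of which $O(n^{1/4})$ exceed $n^{3/4}$.

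In the last example the best input uses two different scales. The general problem is to find the best scales when several choices interact.

**Theorem 1.2.** *The exponent is $0$ if $\mathcal T$ is finite-valued, and at least $1/2$ otherwise. Every rational number is congruent modulo $1$ to the exponent of some transducer.*

Weber also studied the *length-degree*, which counts the lengths of the outputs [13]. In [10] the length is replaced by an arbitrary morphism. Our results extend to that setting.

**Theorem 1.3.** *Let $\tau$ be a nonempty finite image rational relation and $\varphi$ a morphism of free monoids. The function $\max_{|w|\le n}\mathrm{card}\,\varphi(\tau(w))$ obeys the alternative of Theorem 1.1. In particular, the length-degree has a computable rational exponent in $\{0\}\cup[1/2,1]$.*

Section 3 covers the computations of $\mathcal T$ by finitely many *schemes*. A computation of a scheme selects a bounded number of nested factors of the input and runs through circuits between them. Some selections have no effect on the output, and some can be read back from it. The others act only through a vector of lengths of periodic factors. The exponent of a scheme measures the cheapest description of an output, for the least favourable sizes of the selected factors. Section 4 proves the resulting upper bound and shows that a random input attains it.

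Factorisation forests have been used before to obtain integer growth rates, for instance by Bojańczyk [3]. We compare two computations through their delay in the free group, as in [2, 10]. Fractional exponents given by linear programs are familiar from the size bounds for relational joins [1]. What has to be added here is a count of the coincidences between the outputs of different computations, at all scales at once.

We do not determine the logarithmic factors or the complexity of computing $\alpha$, and we treat one-way transducers only.

## 2. Preliminaries

Apart from the image of the empty word $1$, a finite image rational relation from $A^*$ to $B^*$ is effectively realised by a *real-time* transducer: each transition reads one letter and writes one word [4]. We fix such a transducer $\mathcal T$, with set of states $Q$, and assume that every state lies on a successful computation. A computation $c$ has input $\mathrm{in}(c)$ and output $\mathrm{out}(c)$. A *circuit* at $q$ is a computation from $q$ to $q$.

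Logarithms are binary. We write $f\lesssim g$ if $f(n)\le C(\log n)^Cg(n)$ for all $n\ge2$. Constants may depend on $\mathcal T$ and on the scheme under study.

We use the following classical facts on words [9]. Pairwise commuting words are powers of one primitive word. Two words that do not commute generate a free monoid of rank two. Two infinite words with periods $p$ and $q$ are equal if they agree on their first $p+q$ letters (Fine and Wilf). Moreover, in the free group $F(B)$, only $1$ commutes with two elements that do not commute.

The *class* of a nonempty word $w$ is the set of pairs $(p,q)$ joined by a computation with input $w$. Classes form a finite semigroup $M$ under composition. A *factorisation tree* of $w$ is an ordered tree whose leaves spell $w$ and whose inner nodes are of two kinds. A *binary* node has two children. An *idempotent* node has at least three, and the factors they spell all have the same idempotent class. By Simon's theorem [11], every nonempty word has a factorisation tree of height at most $H=9\,\mathrm{card}(M)$.

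Call a state *explosive* if two circuits at that state have the same input and outputs that do not commute.

**Lemma 2.1.**

*(a) If some state is explosive, then $v_{\mathcal T}(n)=2^{\Theta(n)}$.*

*(b) A state $q$ is not explosive if and only if the outputs of the circuits at $q$ commute pairwise, or the output of a circuit at $q$ is determined by its input.*

*Proof.* (a) The $2^m$ products of $m$ of the two circuits have the same input and distinct outputs. The upper bound holds for every real-time transducer.

(b) Each condition is clearly sufficient. Suppose that $q$ is not explosive and that two circuits at $q$ with equal inputs have different outputs. These are $z^i$ and $z^j$, with $z$ primitive and $i<j$. If $x$ is the output of any circuit at $q$, then $z^ix$ commutes with $z^jx$. Hence $z^ix$ commutes with $z^{j-i}$, and $x\in z^*$. ∎

Both conditions in (b) are decidable. The first is the inclusion of a regular language in some $z^*$, and the second is functionality [8]. **From now on, no state is explosive.**

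We also need a count of lattice points. A *weighted family* is a finite family of rational subspaces $V_i$ of $\mathbb R^d$, with weights $x_i\in[0,1]$. Its *volume* is

$$\mathrm{vol}=\int_0^1\dim\Big(\sum_{x_i>x}V_i\Big)\,dx .$$

**Lemma 2.2.**

*(a) For fixed $V_i$ and $C$, there are $O(n^{\mathrm{vol}})$ integer vectors of the form $\sum v_i$ with $v_i\in V_i$ and $\|v_i\|\le Cn^{x_i}$, uniformly in the weights.*

*(b) Suppose that $V_i=\mathbb Rb_i$. Let the $r_i$ be independent random variables, $r_i$ being uniform on at least $n^{x_i}$ integers. Then $\sum r_ib_i$ takes each value with probability at most $n^{-\mathrm{vol}}$.*

*Proof.* List spanning vectors of the $V_i$ by decreasing weight, and keep those that are independent of their predecessors. The weights of the kept vectors add up to $\mathrm{vol}$, and $V_i$ lies in the span of the kept vectors of weight at least $x_i$.

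In (a), use integer spanning vectors. The coordinate of $\sum v_i$ on a kept vector of weight $x$ is $O(n^x)$. When $\sum v_i$ is an integer vector, these coordinates have bounded denominators.

In (b), fix the $r_i$ of the discarded vectors. The sum then determines the other $r_i$. ∎

## 3. Schemes of computations

### 3.1. The decomposition into schemes

Let $e$ be an idempotent class and $(q,q)\in e$. The *loop* $L(e,q)$ is the set of circuits at $q$ whose input has class $e$, together with the empty circuit. Every word of class $e$ is the input of a circuit of this loop.

**Definition 3.1.** *Schemes* are defined inductively. Each has a class, an origin and an end.

* A transition is a scheme.
* If $\sigma$ ends where $\sigma'$ begins, the product $\sigma\sigma'$ is a scheme.
* Let $k\ge0$. Let $\sigma_0,\dots,\sigma_{k+1}$ be schemes and $\lambda_0,\dots,\lambda_k$ loops, all of the same idempotent class $e$ and with matching states. Then the *star*
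$$\langle\,\sigma_0\,\lambda_0\,\sigma_1\,\lambda_1\cdots\sigma_k\,\lambda_k\,\sigma_{k+1}\rangle$$
is a scheme of class $e$. Its *pads* are $\sigma_0$ and $\sigma_{k+1}$, and its *choices* are $\sigma_1,\dots,\sigma_k$.

A *computation of a scheme* is obtained by replacing every loop $\lambda$ by one of its circuits, denoted $c_\lambda$. It always comes with this decomposition. Loops and choices are understood as occurrences in the scheme.

Fix a factorisation tree of height at most $H$. A *cell* is the interval of positions under the root, or under at most $\mathrm{card}(Q)+1$ consecutive siblings. **Each position lies in a bounded number of cells.** A computation of a scheme *fits* the tree if:

* every subscheme reads a cell;
* every star reads an idempotent node, and each of its pads, choices and loops reads a sequence of consecutive children of that node.

**Proposition 3.2.** *One can compute a finite set $\mathcal S$ of schemes, each leading from an initial to a final state, with the following property. For every nonempty $w$ and every factorisation tree of $w$ of height at most $H$, each successful computation on $w$ is a fitting computation of some scheme of $\mathcal S$.*

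*Proof.* We treat the part of the computation under a node, by induction on the height. A leaf gives a transition and a binary node gives a product.

At an idempotent node of class $e$, look at the boundaries between consecutive children. Call a boundary *good* if its state $q$ satisfies $(q,q)\in e$. A state met at two boundaries satisfies this condition, so at most $\mathrm{card}(Q)$ boundaries are not good. If none is good, take the product of the schemes of the children.

Otherwise, start a loop at the first good boundary and end it at the last boundary with the same state. Start the next loop at the next good boundary, and so on. This yields at most $\mathrm{card}(Q)$ loops. Each remaining piece consists of between $1$ and $\mathrm{card}(Q)+1$ children, and the product of their schemes is a pad or a choice.

Only finitely many schemes arise at each height, and they can be listed. ∎

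We shall need to read the inputs of a scheme between other states. Let $(p,q)$ belong to the class of $\sigma$. The *shadow* of $\sigma$ from $p$ to $q$ is a scheme with the same shape, input letters and classes, defined as follows.

* For a transition, take a transition from $p$ to $q$ on the same letter.
* For a product, take a suitable intermediate state and the two corresponding shadows.
* For a star of class $e$, take $r$ with $(p,r),(r,r),(r,q)\in e$. It exists because $e$ is idempotent and $Q$ is finite. Use the shadows of the pads from $p$ to $r$ and from $r$ to $q$, the shadows of the choices from $r$ to $r$, and the loop $L(e,r)$ throughout.

These selections are made once and for all.

### 3.2. The classification of loops and choices

A loop $\lambda$ is *periodic* if its outputs commute pairwise. Either they are all empty, and $\lambda$ is *mute*, or they are powers of a unique primitive word $z_\lambda$. The other loops are *wild*. By Lemma 2.1, the output of a circuit of a wild loop $\lambda$ is a function $g_\lambda$ of its input. This function is multiplicative on the words of the class of $\lambda$.

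Let $\lambda,\lambda'$ be wild loops of class $e$. A *conjugator* of $(\lambda,\lambda')$ is an element $d\in F(B)$ such that

$$g_\lambda(u)\,d=d\,g_{\lambda'}(u)\qquad\text{for all $u$ of class $e$.}$$

There is at most one, since $g_\lambda$ takes two values that do not commute. For $\lambda=\lambda'$ it is $1$.

**Definition 3.3.** Let $y$ be a choice, with left loop $\lambda$ and right loop $\lambda'$. It is

* *sealed* if $\lambda$ and $\lambda'$ are both wild;
* *linear* if $\lambda$, $\lambda'$ and all loops inside $y$ are periodic;
* *exposed* otherwise.

A computation $t$ of a sealed choice is *regular* if $(\lambda,\lambda')$ has a conjugator $d$ and $\mathrm{out}(t)=g_\lambda(\mathrm{in}(t))\,d$. A sealed choice is *smooth* if all its computations are regular.

**Property 3.4.** *Smoothness is decidable. If $\lambda_0y_1\lambda_1\cdots y_k\lambda_k$ is part of a star, with all loops wild and all choices smooth, then its output is determined by its input.*

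*Proof.* Let $d_1,\dots,d_k$ be the conjugators. The output on $u$ is $g_{\lambda_0}(u)\,d_1\cdots d_k$.

For decidability it remains to show that a sealed choice $y$ is smooth whenever the rational relation defined by $\lambda y\lambda'$ is functional. Put $g=g_\lambda$ and $h=g_{\lambda'}$. Let $t,t'$ be computations of $y$ with inputs $w,w'$, and let $u$ be empty or of the class of $y$. Functionality on $wuw'$ gives

$$g(w)^{-1}\mathrm{out}(t)\cdot h(u)=g(u)\cdot \mathrm{out}(t')\,h(w')^{-1}.$$

Taking $u=1$ shows that all the elements $g(w)^{-1}\mathrm{out}(t)$ and $\mathrm{out}(t')h(w')^{-1}$ are equal. Their common value is then a conjugator, and every $t$ is regular. ∎

The interior of a sealed choice will be handled by induction. **Hereafter, the loops and choices of a scheme are those that do not lie strictly inside a sealed choice.**

The *parent* $\pi(\cdot)$ of a loop or choice is the smallest choice strictly containing it, or a symbol $\top$ if there is none. Every choice inside a linear choice is linear. A choice that contains a wild loop, or is adjacent to one, is not linear.

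Read a scheme from left to right as a sequence of transitions, loops and sealed choices. Removing the wild loops and the sealed choices cuts this sequence into *zones*. Consider two successive non-mute loops $\lambda,\lambda'$ of a zone, and let $x$ be the fixed word written between them. They *merge* if $z_\lambda x=xz_{\lambda'}$. The maximal chains of merging loops are the *blocks*.

Take a real vector space with one basis vector for each block. Let $\varepsilon_\lambda$ be the vector of the block of $\lambda$, with $\varepsilon_\lambda=0$ if $\lambda$ is mute. For a computation $c$ of the scheme, put

$$\kappa(c)=\sum_{\lambda\text{ periodic}}|\mathrm{out}(c_\lambda)|\,\varepsilon_\lambda .$$

Let $C_0$ be a positive integer with $C_0\ge2|z_\lambda|$ for all non-mute periodic loops $\lambda$.

**Property 3.5.** *The vector $\kappa(c)$ determines the outputs of the zones. Conversely, among computations in which every non-mute periodic loop writes at least $C_0$ letters, the outputs of the zones determine $\kappa(c)$.*

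*Proof.* By the merging relations, the output of a zone is $x_0z_1^{k_1}x_1\cdots z_r^{k_r}x_r$. Here the $x_i$ are fixed, $z_i$ is the primitive word of the first loop of the $i$-th block, and $k_i|z_i|$ is the corresponding coordinate of $\kappa(c)$. This proves the first claim.

Distinct blocks do not merge and the $z_i$ are primitive, so $z_i^\omega\ne x_iz_{i+1}^\omega$. By Fine and Wilf, the longest common prefix of these two words has a fixed length $p_i<|x_i|+C_0$. The longest common prefix of $z_i^\omega$ and $z_i^{k_i}x_iz_{i+1}^{k_{i+1}}\cdots$ therefore has length $k_i|z_i|+p_i$. This gives $k_1,\dots,k_{r-1}$ in turn, and the total length gives $k_r$. ∎

### 3.3. The exponent of a scheme

For two loops $\lambda,\nu$ of the same class and two vectors $\varepsilon,\varepsilon'$, put

$$D(\lambda,\varepsilon;\nu,\varepsilon')=\mathrm{span}\{\,|\mathrm{out}(l)|\,\varepsilon-|\mathrm{out}(l')|\,\varepsilon' : l\in\lambda,\ l'\in\nu,\ \mathrm{in}(l)=\mathrm{in}(l')\,\}.$$

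The pairs $(l,l')$ form a regular language over pairs of transitions, so this space is computable by Parikh's theorem.

Let $y$ be a linear choice with left loop $\lambda=L(e,q)$ and right loop $\lambda'$. For a loop $\nu$ inside $y$, let $\hat\nu$ be the corresponding loop in the shadow of $y$ from $q$ to $q$. Define

$$U_y=D(\lambda,\varepsilon_\lambda;\lambda',\varepsilon_{\lambda'}),\qquad V_{y,\nu}=D(\nu,\varepsilon_\nu;\hat\nu,\varepsilon_\lambda).$$

For every periodic loop $\lambda$, define also $W_\lambda=D(\lambda,\varepsilon_\lambda;\lambda,\varepsilon_\lambda)$.

These spaces describe three ways of changing $\kappa$. The space $U_y$ corresponds to moving $y$ along the input, $V_{y,\nu}$ to changing the contents of $y$, and $W_\lambda$ to changing a circuit without changing its input.

A *size assignment* $s$ gives a real number $s_y$ to each choice, with $0\le s_y\le s_{\pi(y)}$ and $s_\top=1$. It stands for the situation where $y$ reads about $n^{s_y}$ letters. For a loop, put $s_\lambda=s_{\pi(\lambda)}$.

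A *description* $(K,\theta)$ consists of:

* a set $K$ of choices that contains all non-linear choices and satisfies $\pi(K)\subseteq K\cup\{\top\}$;
* a number $\theta_y\in[s_y,s_{\pi(y)}]$ for each $y$ in the *frontier* $\partial K=\{y\notin K:\pi(y)\in K\cup\{\top\}\}$.

The choices in $K$ will be located exactly, unless they are smooth. Those in the frontier will be located to within $n^{\theta_y}$.

Let $\mathrm{vol}(s;K,\theta)$ be the volume of the following weighted family:

* $W_\lambda$ with weight $s_\lambda$, for every periodic loop $\lambda$;
* $U_y$ with weight $\theta_y$, for $y\in\partial K$;
* $V_{y,\nu}$ with weight $s_\nu$, for $y\in\partial K$ and $\nu$ inside $y$.

**Definition 3.6.** The *exponent* of a scheme $\sigma$ is defined, by induction on $\sigma$, as

$$\alpha(\sigma)=\max_s\ \min_{K,\theta}\ \big(\mathrm{cost}(s;K,\theta)+\mathrm{vol}(s;K,\theta)\big),$$

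where

$$\mathrm{cost}(s;K,\theta)=\sum_{\substack{y\in K\\ \text{not smooth}}}(s_{\pi(y)}-s_y)+\sum_{\substack{y\text{ sealed,}\\ \text{not smooth}}}\alpha(y)\,s_y+\sum_{y\in\partial K}(s_{\pi(y)}-\theta_y).$$

Here $\alpha(y)$ is the exponent of $y$ regarded as a scheme in its own right.

**Property 3.7.** *The number $\alpha(\sigma)$ is rational and computable.*

*Proof.* For each $K$, the function $\mathrm{cost}+\mathrm{vol}$ is continuous. Once the order of the weights is fixed, it is affine with computable rational coefficients. The extrema are attained by compactness. Thus $\alpha(\sigma)$ is effectively first-order definable in $(\mathbb R,+,<,1)$, and quantifier elimination [5] gives the claim. ∎

## 4. Counting the values of a rational relation

We show that the exponent of $\mathcal T$ is $\max_{\sigma\in\mathcal S}\alpha(\sigma)$.

For a loop $\lambda$ and a word $u$ of its class, fix a circuit of $\lambda$ with input $u$ and longest possible output. We call it *standard* and denote the length of its output by $\ell_\lambda(u)$. Put $\ell_\lambda(1)=0$. For a linear choice $y$ between $\lambda$ and $\lambda'$, put

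$$\xi_y(u)=\ell_\lambda(u)\varepsilon_\lambda-\ell_{\lambda'}(u)\varepsilon_{\lambda'}\in U_y .$$

### 4.1. From a description to an upper bound

**Proposition 4.1.** *Fix a word, a factorisation tree of it of height at most $H$, and an interval of at most $n$ positions. The fitting computations of $\sigma$ that read this interval have $\lesssim n^{\alpha(\sigma)}$ distinct outputs.*

*Proof.* We use induction on $\sigma$. Given a computation, let $n^{s_y}$ be the length read by the choice $y$, rounded down to a power of $2$. This defines a size assignment, and $\lesssim1$ assignments occur. Fix one of them, and a description with $\mathrm{cost}+\mathrm{vol}\le\alpha(\sigma)$.

**The record of a computation.** Descend through the scheme, without entering the sealed choices or those of the frontier, and record the following data.

1. The cells of the factors of products and of the pads. Each shares an end with a known cell, so there are $O(1)$ possibilities.
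2. The cell of each non-smooth $y\in K$. It has length at least $n^{s_y}$ and lies in a known interval of length at most $2n^{s_{\pi(y)}}$. Cells overlap boundedly, so there are $O(n^{s_{\pi(y)}-s_y})$ possibilities.
3. The output of each non-smooth sealed choice $y$. By induction there are $\lesssim n^{\alpha(y)s_y}$ possibilities.
4. The right end of each $y\in\partial K$, to within $n^{\theta_y}$. There are $O(n^{s_{\pi(y)}-\theta_y})$ possibilities.

There are thus $\lesssim n^{\mathrm{cost}}$ records. The neighbours of a wild loop are pads or non-linear choices. By Property 3.4, the record therefore determines all the output written outside the zones. By Property 3.5, it remains to show that $\kappa$ takes $O(n^{\mathrm{vol}})$ values for each record.

**The variation of $\kappa$.** Write $\equiv$ for equality up to a bounded number of terms, each lying in some $W_\lambda$ and having norm $O(n^{s_\lambda})$. Let $\lambda$ be periodic. For a circuit $l$ of $\lambda$ and words $u,v$ of its class, all of length $O(n^{s_\lambda})$, we have

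$$|\mathrm{out}(l)|\,\varepsilon_\lambda\equiv\ell_\lambda(\mathrm{in}(l))\,\varepsilon_\lambda,\qquad \ell_\lambda(uv)\,\varepsilon_\lambda\equiv(\ell_\lambda(u)+\ell_\lambda(v))\,\varepsilon_\lambda .$$

In each star, measure the input from the end of the first pad. Consider a periodic loop $\lambda$ with parent in $K\cup\{\top\}$. Let $a$ and $b$ be the words read up to its beginning and up to its end. Its contribution to $\kappa$ is $\equiv(\ell_\lambda(b)-\ell_\lambda(a))\varepsilon_\lambda$. The record fixes $a$ unless the left neighbour of $\lambda$ is in the frontier, and similarly for $b$.

For $y\in\partial K$, let $\lambda_y$ be its left loop, $w_y$ its input, and $a_y$ the word read up to its end. Collecting terms gives

$$\kappa(c)\equiv\kappa_0+\sum_{y\in\partial K}\Big(\xi_y(a_y)-\ell_{\lambda_y}(w_y)\,\varepsilon_{\lambda_y}+\sum_{\nu\text{ inside }y}|\mathrm{out}(c_\nu)|\,\varepsilon_\nu\Big),$$

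where $\kappa_0$ depends only on the record.

The shadow of $y$ provides a circuit of $\lambda_y$ with input $w_y$. Its output length is a constant plus $\sum_\nu\ell_{\hat\nu}(\mathrm{in}(c_\nu))$. After a change of $\kappa_0$, we obtain

$$\kappa(c)\equiv\kappa_0+\sum_{y\in\partial K}\xi_y(a_y)+\sum_{y\in\partial K}\ \sum_{\nu\text{ inside }y}\Big(|\mathrm{out}(c_\nu)|\,\varepsilon_\nu-\ell_{\hat\nu}(\mathrm{in}(c_\nu))\,\varepsilon_{\lambda_y}\Big).$$

The term of index $(y,\nu)$ lies in $V_{y,\nu}$ and has norm $O(n^{s_\nu})$.

Now let $c'$ have the same record as $c$. The words $a_y$ and $a'_y$ end at boundaries between children of the same idempotent node. So one extends the other by a word $v$ that is empty or has the class of that node, and $|v|=O(n^{\theta_y})$. Hence $\xi_y(a_y)-\xi_y(a'_y)\equiv\pm\xi_y(v)$, a vector of $U_y$ of norm $O(n^{\theta_y})$. Lemma 2.2(a) now bounds the number of possible differences $\kappa(c)-\kappa(c')$ by $O(n^{\mathrm{vol}})$. ∎

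### 4.2. Building an input with many values

**Proposition 4.2.** *For every $n\ge2$ there is a word of length $\lesssim n$ on which the computations of $\sigma$ have $\gtrsim n^{\alpha(\sigma)}$ distinct outputs.*

We first give test words, which force a small delay between two computations to be a conjugator.

**Lemma 4.3.** *Let $\lambda,\lambda'$ be wild loops of class $e$, and put $g=g_\lambda$, $h=g_{\lambda'}$. For each $\Delta\ge1$ there is a product $t$ of $O(\Delta)$ words, taken from a fixed finite set of words of class $e$, with the following property. Suppose that $Pg(t)$ and $P'h(t)$ are prefixes of one word, and that*

$$\big||P|-|P'|\big|\le\Delta,\qquad \big||Pg(t)|-|P'h(t)|\big|\le\Delta .$$

*Then $P^{-1}P'$ is a conjugator of $(\lambda,\lambda')$.*

*Proof.* If $|g(u)|\ne|h(u)|$ for some $u$ of class $e$, take $t=u^{2\Delta+1}$. The hypothesis then never holds.

Otherwise choose $x,y_1$ of class $e$ whose images under $g$ do not commute. At most one $d$ satisfies the relation $g(u)d=dh(u)$ for both $u=x$ and $u=y_1$. If such a $d$ exists and is not a conjugator, let $y_2$ be a word of class $e$ for which the relation fails. In all other cases let $y_2=y_1$. Any $d$ that satisfies the relation for $x$, $y_1$ and $y_2$ is then a conjugator. Take

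$$t=x^{\Delta+1}y_1\,x^{\Delta+1}y_2\,x^{\Delta}.$$

Suppose that $|P|\le|P'|$, and put $d=P^{-1}P'$. For an initial subproduct $v$ of $t$, the delay $d_v=(Pg(v))^{-1}P'h(v)$ is a word of length $|d|\le\Delta$. If $v$ is followed by $x^\Delta$, then $d_v$ is a prefix of $g(x)^\Delta$. This applies to $v=1$, so all these delays equal $d$.

The cases $v=x$, $v=x^{\Delta+1}y_1$ and $v=x^{\Delta+1}y_1x^{\Delta+1}y_2$ give in turn the relation for $x$, $y_1$ and $y_2$. If $|P|>|P'|$, argue in the same way with $d_v^{-1}$ and $h(x)^\Delta$. ∎

*Proof of Proposition 4.2.* We use induction on $\sigma$. Every scheme has a computation, so we may assume that $n$ is large. Fix a size assignment $s$ that attains the maximum in Definition 3.6.

**Sealed choices.** For each sealed choice $y$ we fix a word $w_y$ and a nonempty set $\mathcal C_y$ of computations of $y$ on $w_y$, with distinct outputs. If $y$ is smooth, take one fixed computation.

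If $y$ is not smooth, we require that $|w_y|\lesssim n^{s_y}$, that $\mathrm{card}\,\mathcal C_y\gtrsim n^{\alpha(y)s_y}$, and that **no member of $\mathcal C_y$ is regular**. Induction gives the first two conditions. At most one member is regular, and we remove it. If nothing is left, the set had size one, and we use instead a fixed non-regular computation and its input. We may also assume that $\mathrm{card}\,\mathcal C_y\le n^{\alpha(y)}$.

**Bricks.** For the class $e$ of each star, fix a nonempty finite set of words of class $e$, called *bricks*. It contains:

* the words needed in Lemma 4.3;
* the inputs of finitely many pairs of circuits spanning each of the spaces $W_\lambda$, $U_y$, $V_{y,\nu}$ defined by loops of class $e$;
* for each non-mute periodic loop $\lambda$ of class $e$, a word $u$ with $\ell_\lambda(u)>0$;
* for each wild loop $\lambda$ of class $e$, two words $x_\lambda,x'_\lambda$ whose images under $g_\lambda$ do not commute.

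**Tags and fillers.** Let $\Gamma$ be a constant to be fixed below. A *tag* of class $e$ is a product, over the wild loops $\lambda$ of class $e$, of uniformly random sequences of $\lceil\Gamma\log n\rceil$ bricks from $\{x_\lambda,x'_\lambda\}$. For each such $\lambda$, the image of a tag under $g_\lambda$ takes any given value with probability at most $n^{-\Gamma}$. Let $\Delta=O(\log n)$ be a positive integer at least twice the length of any output on a tag.

A *filler* of class $e$ and size $R\ge1$ has two parts.

1. The first lists the test words of Lemma 4.3 for all ordered pairs of wild loops of class $e$, equal or not. Each test word stands between two tags.
2. The second is $\prod_u u^{r_u}$, where $u$ ranges over the bricks of class $e$ and $r_u$ is uniform on $\{C_0+1,\dots,C_0+\lceil R\rceil\}$.

The *main filler* of a loop $\lambda$ is a filler of its class, of size $n^{s_\lambda}$. If $\lambda$ is periodic and $W_\lambda\ne0$, we append to it $u_\lambda^{N_\lambda}$. Here $N_\lambda=\lceil n^{s_\lambda}\rceil$, and the brick $u_\lambda$ is the input of two circuits $l_\lambda,l'_\lambda$ of $\lambda$ with different output lengths.

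**The input.** We build a random word for each subscheme. All tags and all powers $r_u$ are drawn independently, in every copy.

A transition gives its letter, and a product gives a concatenation. In a star, each pad is built recursively and each loop is replaced by its main filler. Each choice $y$ is replaced by

$$w_1F_1w_2F_2\cdots F_{m_y-1}w_{m_y}.$$

The number $m_y$ is $1$ if $y$ is smooth, and otherwise the least power of $2$ that is at least $n^{s_{\pi(y)}-s_y}$. The *instances* $w_j$ are equal to $w_y$ if $y$ is sealed, and otherwise are independent words built for $y$. The word $F_j$ is a filler of the class of $y$ and of size $n^{s_y}2^{\mathrm v(j)}$, where $2^{\mathrm v(j)}$ is the largest power of $2$ dividing $j$.

We have $\sum_{j<m}2^{\mathrm v(j)}\le m\log m$. By induction, each instance of $y$ has length $\lesssim n^{s_y}$, and the word $w$ built for $\sigma$ has length $\lesssim n$.

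**The computations.** A *parameter* consists of an index $j_y\in\{1,\dots,m_y\}$ for each choice, a member of $\mathcal C_y$ for each sealed choice, and an integer $k_\lambda\in\{1,\dots,N_\lambda\}$ for each periodic loop with $W_\lambda\ne0$. It defines a computation of $\sigma$ on $w$ as follows.

* The choice $y$ reads its instance $w_{j_y}$, recursively or by the given member of $\mathcal C_y$. Its left and right loops read what precedes and what follows that instance.
* A loop reads each brick by its standard circuit. The only exception is the suffix $u_\lambda^{N_\lambda}$ of its own main filler, read by $l_\lambda^{k_\lambda}(l'_\lambda)^{N_\lambda-k_\lambda}$.
* A loop at $q$ reads an unselected instance of $y$ along the shadow of $y$ from $q$ to $q$. In each star of that shadow, with state $r$, every brick is read by its standard circuit at $r$, and every instance is read recursively from $r$ to $r$. Unselected instances of sealed choices are read by fixed computations.

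The *signature* of this computation consists of its indices at the non-linear choices, its members of the sets $\mathcal C_y$, and its vector $\kappa$. We prove that the output usually determines the signature, and that two signatures rarely agree.

**Claim 1.** *With probability at least $2/3$ over $w$, any two of these computations with the same output have the same signature.*

Consider a tag $T$ of $w$, and fix all the other random data. For a given parameter, the output is $XZY$, where $Z$ is written while $T$ is read. The words $X$ and $Y$ do not depend on $T$. If $T$ is read within a periodic loop, then $Z$ is a factor of length at most $\Delta$ of a fixed periodic word, so it has $O(\Delta)$ possible values.

Collect, over all parameters, the factors of $X$ and of $Y$. In the periodic case, collect also the factors of all the possible words $XZY$. The resulting set does not depend on $T$. For large $n$ it has at most $n^{C_1}$ elements, where $C_1$ does not depend on $\Gamma$.

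Take $\Gamma=C_1+2$. There are $\lesssim n$ tags, so with probability at least $2/3$ the following holds for every tag $T$, every wild loop $\lambda$ of its class and every parameter:

1. $g_\lambda(T)$ is a factor of neither $X$ nor $Y$;
2. if $T$ is read within a periodic loop, $g_\lambda(T)$ is not a factor of the output.

Assume this, and let $c,c'$ have the same output. We first establish the following fact.

(∗) *If $c'$ and $c$ read a filler of a star by wild loops $\lambda$ and $\lambda'$ of that star, then $(\lambda,\lambda')$ has a conjugator $d$. The outputs $P$ of $c'$ and $P'$ of $c$ before the filler satisfy $P^{-1}P'=d$.*

For each tag $T$ of the filler, the word $g_\lambda(T)$ occurs in the common output at the place where $c'$ reads $T$. By (1), applied to $c$, the lengths of the two outputs differ by at most $\Delta/2$ before $T$. They therefore differ by at most $\Delta$ after $T$. Lemma 4.3 shows that the delay before the test word of $(\lambda,\lambda')$ is a conjugator. The conjugacy relation carries this value back to the beginning of the filler, which proves (∗).

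Suppose now that the indices of $c$ and $c'$ differ at a non-linear choice. Take an outermost such choice $y$, between the loops $\lambda$ and $\lambda'$. The two computations are then in the same copy of the star of $y$. Say that $c$ selects $j$ and $c'$ selects $j'>j$, so that $F_j$ is read by $\lambda'$ in $c$ and by $\lambda$ in $c'$.

* If exactly one of $\lambda,\lambda'$ is wild, a tag of $F_j$ contradicts (2).
* If both are periodic, $y$ contains a wild loop. In $c$ this loop reads a tag of its main filler, inside $w_j$. In $c'$ that tag is read within $\lambda$. Again (2) is contradicted.
* If both are wild, apply (∗) to the main filler of $\lambda$, which both computations read by $\lambda$. The delay is $1$ there, and it remains $1$ up to $w_j$. After $w_j$ it is $g_\lambda(w_y)^{-1}\mathrm{out}(t)$, where $t\in\mathcal C_y$ is the computation used by $c$. By (∗) for $F_j$, this is a conjugator, so $t$ is regular. But $m_y>1$, so $y$ is not smooth and $\mathcal C_y$ has no regular member.

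Hence the indices agree at all non-linear choices, and each wild loop reads the same interval in $c$ and in $c'$. By (∗) for its main filler, the outputs written so far are equal at both ends of that interval. It follows that $c$ and $c'$ have the same output on each sealed choice and on each zone. They therefore use the same members of the sets $\mathcal C_y$. Thanks to its main filler, each non-mute periodic loop writes at least $C_0$ letters. Property 3.5 gives $\kappa(c)=\kappa(c')$, and Claim 1 is proved.

**Claim 2.** *Draw $w$ and, independently, two uniform parameters. The two signatures agree with probability $\lesssim n^{-\alpha(\sigma)}$.*

Let $c,c'$ be the two computations. Let $K$ be the set of choices $y$ such that the indices agree at $y$ and at all choices containing $y$. The signatures can agree only if $K$ contains all non-linear choices.

For $y\in\partial K$, let $j<j'$ be the two indices, and let $i\in[j,j'-1]$ have the greatest value of $\mathrm v(i)$. Define $\theta_y$ by $n^{\theta_y}=n^{s_y}2^{\mathrm v(i)}$. Since $2^{\mathrm v(i)}\le m_y/2$, we have $s_y\le\theta_y\le s_{\pi(y)}$. So $(K,\theta)$ is a description, and $\lesssim1$ descriptions arise in this way.

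A given value of $\theta_y$ forces $|j-j'|<2^{\mathrm v(i)+1}$, which has probability $O(n^{\theta_y-s_{\pi(y)}})$. The probability of obtaining a given $(K,\theta)$, together with equal members of all the $\mathcal C_y$, is thus $\lesssim n^{-\mathrm{cost}(s;K,\theta)}$.

Now fix both families of indices, the members of the $\mathcal C_y$, the tags, and the integers $k_\lambda$ of $c'$. The difference $\kappa(c)-\kappa(c')$ is an affine function of independent variables: the powers $r_u$ and the integers $k_\lambda$ of $c$. We single out three sorts of variables.

* The integer $k_\lambda$ takes at least $n^{s_\lambda}$ values. Its coefficient spans $W_\lambda$.
* For $y\in\partial K$, each power $r_u$ in the filler $F_i$ chosen above takes at least $n^{\theta_y}$ values. One computation reads $F_i$ by the left loop of $y$ and the other by the right loop. The coefficient is $\pm\xi_y(u)$.
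* Let $y\in\partial K$ have left loop $\lambda$, and let $\nu$ be a loop inside $y$. The computation that selects the earlier instance reads, by $\nu$, a main filler of $\nu$ inside that instance. The other computation reads this filler within $\lambda$, by circuits of $\hat\nu$. Each power $r_u$ of this filler takes at least $n^{s_\nu}$ values. Its coefficient is $\pm(\ell_\nu(u)\varepsilon_\nu-\ell_{\hat\nu}(u)\varepsilon_\lambda)$.

All these variables are distinct. By the choice of the bricks, the coefficients of the second sort span $U_y$ modulo $W_\lambda+W_{\lambda'}$, where $\lambda,\lambda'$ are the loops adjacent to $y$. Those of the third sort span $V_{y,\nu}$ modulo $W_\nu+W_\lambda$. Here we use that two circuits of $\hat\nu$ with equal inputs extend, along the shadow, to two circuits of $\lambda$ with equal inputs.

In both cases the spaces $W$ have at least the weight of the space being spanned. The coefficients, with the weights indicated, therefore form a family of volume $\mathrm{vol}(s;K,\theta)$. Fix all remaining variables. By Lemma 2.2(b), the probability that $\kappa(c)=\kappa(c')$ is at most $n^{-\mathrm{vol}(s;K,\theta)}$.

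By the choice of $s$, every description satisfies $\mathrm{cost}+\mathrm{vol}\ge\alpha(\sigma)$. Summing over the descriptions proves Claim 2.

**Conclusion.** By Markov's inequality, for a set of words $w$ of probability at least $2/3$, two random parameters have equal signatures with probability $\lesssim n^{-\alpha(\sigma)}$. Some such $w$ also satisfies Claim 1. If two independent copies of a random variable agree with probability $p$, the variable takes at least $1/p$ values. Hence this word $w$ has $\gtrsim n^{\alpha(\sigma)}$ signatures, and at least as many outputs. ∎

*Proof of Theorem 1.1.* Lemma 2.1 decides whether some state is explosive, and settles that case. Otherwise put $\alpha=\max_{\sigma\in\mathcal S}\alpha(\sigma)$. This number is rational and computable by Proposition 3.2 and Property 3.7. Propositions 3.2 and 4.1 give the upper bound. For the lower bound, apply Proposition 4.2 to a scheme attaining the maximum, with $n$ replaced by $\lfloor n/(\log n)^{C}\rfloor$ for a sufficiently large $C$. ∎

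### 4.3. The gap and the morphic growth theorem

*Proof of Theorem 1.2.* For a scheme $\sigma$, let $K_0$ be its set of non-linear choices. There are four cases.

1. Some $W_\lambda$ is nonzero. Take all sizes equal to $1$. Every description has volume at least $1$.
2. Some $y\in K_0$ is not smooth. Give size $0$ to $y$ and to the choices inside it, and size $1$ to the others. Every description has cost at least $1$.
3. For some $y\in\partial K_0$, one of the spaces $U_y$, $V_{y,\nu}$ is nonzero. Give size $1/2$ to $y$ and to the choices inside it, and size $1$ to the others. A description with $y\in K$ has cost at least $1/2$. Any other description has $y\in\partial K$, and has volume at least $1/2$.
4. None of the above holds. Run the proof of Proposition 4.1 with $K=K_0$. All the spaces that occur are zero, so neither the sizes nor the approximate positions need to be recorded. Only item 1 of the record remains. It has $O(1)$ values and determines the output.

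If every scheme of $\mathcal S$ is in the fourth case, $\mathcal T$ is finite-valued and its exponent is $0$. Otherwise its exponent is at least $1/2$.

Concatenating two relations, with a new separating letter on both tapes, adds their exponents. For $q\ge2$, the concatenation of $j$ copies of the transducer $\mathcal T_{q-1}$ of the introduction thus has exponent $j-j/q$. These numbers represent every rational number modulo $1$. ∎

*Proof of Theorem 1.3.* Apply $\varphi$ to the output of each transition of a real-time transducer for $\tau$, and use Theorems 1.1 and 1.2. For the length-degree, $\varphi$ sends all letters to a single one. An input of length $n$ then has $O(n)$ outputs, so the growth is not exponential and the exponent is at most $1$. ∎
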